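\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
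\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\dH}{d_{\mathrm H}}

\title{Minimax Sample Complexity for Stochastic Optimal Control with Static Risk
Measures: Feedback at the Price of One Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that sample average approximation (SAA) of a stochastic optimal control (SOC)
problem obeys the same Chernoff bound as SAA of a static problem whose decisions are the
open-loop control sequences, with one sample fewer. Nothing is assumed about the state space or
the dynamics beyond measurability. With $K$ control sequences, a loss in $[0,B]$ and $n$ samples
per stage, the SAA feedback policy has expected excess loss at most $B\sqrt{\log K/(2(n-1))}$,
which is asymptotically minimax including the constant. We also extend Dudley's entropy bound to
feedback policies. Together with lower bounds, this determines the sample complexity of
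risk-averse SOC up to universal constants, for finite control spaces and for expanding Lipschitz
systems. Applications are given to $\phi$-divergence risks and to discounted problems.
\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic optimal control (SOC) problem
\begin{align}\label{eq:problem}
\cR^*=\inf_\pi \cR^\pi,\qquad
\cR^\pi=\inf_{\theta\in\Theta}\E^\pi\Big[f_\theta\Big(\sum_{t=0}^T c_t(s_t,a_t)\Big)\Big],
\qquad s_{t+1}=F_t(s_t,a_t,\xi_t).
\end{align}
The states $s_t\in\cS_t$ start from a given $s_0$, the controls $a_t\in\cA_t$ are chosen by a
randomized history-dependent policy $\pi$, and the costs $c_t$ lie in $[0,1]$. The noises
$\xi_t\sim P_t$ are independent. The functions $F_t,c_t,f_\theta$ are known, while each $P_t$ is
available only through $n$ independent samples. Sample average approximation (SAA) replaces $P_t$
by the empirical distribution and solves the resulting problem. We ask how large $n$ must be for
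SAA, or for any other method, to return an $\epsilon$-optimal policy. Besides the expectation,
\eqref{eq:problem} covers the following static risk measures.

\begin{example}[Spectral risk measures]\label{ex:spectral}
Let $w$ be a probability measure on $(0,1]$. By the variational formula of \cite{RU}, the mixture
$\int\mathrm{CVaR}_\alpha\,w(d\alpha)$ of conditional values-at-risk corresponds to
\[
f_\theta(z)=\int\big\{\theta(\alpha)+\alpha^{-1}[z-\theta(\alpha)]_+\big\}\,w(d\alpha),
\]
where $\theta$ ranges over measurable maps from $(0,1]$ to $[0,T+1]$. The parameter space is in
general infinite-dimensional, and each $f_\theta$ has Lipschitz constant at most
$\int\alpha^{-1}w(d\alpha)$.
\end{example}

\begin{example}[$\phi$-divergence risks]\label{ex:phi}
Let $\phi:[0,\infty)\to[0,\infty]$ be closed and convex with $\phi(1)=0$, and let $\tau>0$. The
largest expectation over the $\phi$-divergence ball of radius $\tau$ corresponds to
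\cite{Shapiro17}
\[
f_\theta(z)=\theta_1\tau+\theta_2+\sup_{x\in\mathrm{dom}\,\phi}\{x(z-\theta_2)-\theta_1\phi(x)\},
\qquad \theta_1\ge0,\ \theta_2\in\R .
\]
\end{example}

For static problems the answer to our question is classical. To choose among $K$ decisions with
losses in $[0,B]$, it is enough to have $O(B^2\log(K/\delta)/\epsilon^2)$ samples \cite{KSH}. In a
control problem the decision is a feedback policy. There are far more policies than control
sequences, typically infinitely many, so existing analyses proceed stage by stage and cover the
state space \cite{Shapiro06,Reaiche,ShapiroLi,CL}. The closest work is that of Ch\'avez and Li
\cite{CL}. They treat \eqref{eq:problem} for Lipschitz systems with state, control and parameter
dimensions $d_\cS,d_\cA,d_\Theta$, and $L_C$-Lipschitz functions $f_\theta$. Their bound for policy
optimization is
\begin{align}\label{eq:CL}
n=\tilde O\big(T^4L_C^2(d_\cS+d_\cA+d_\Theta)/\epsilon^2\big)
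\end{align}
samples per stage. This has one more factor of $T$ than their bound for finite Markov decision
processes (MDPs), because value functions can have exponentially large Lipschitz constants. It
was not known which of the factors in \eqref{eq:CL} are necessary.

Sharp results are available in more structured models. For finite risk-neutral MDPs, SAA is optimal
up to logarithms \cite{AMK,LWCC}, and up to constants in the discounted case \cite{ZC}. Recent
bounds for MDPs with exogenous noise use finite controlled state spaces or linear structure
\cite{LCSD,PRAP}. For general optimization over a product of $T$ distributions,
$\tilde O(T/\epsilon^2)$ samples suffice for losses in $[0,1]$ if the problem is strongly monotone
or the supports have bounded size \cite{GHTZ}. Sample sizes that do not involve the state space go
back to sparse sampling \cite{KMN}, which draws new samples at every node of a search tree and has
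a worse dependence on the horizon. Central limit theorems for SAA in SOC are proved in \cite{MS}.

\medskip
\noindent{\bf Contributions.}
Our main finding is that the statistical difficulty of a control problem is governed by its set of
control sequences, exactly as if no feedback were allowed.

First, consider any bounded loss $\ell$ of the whole trajectory, and suppose that there are $K$
admissible control sequences. Theorem~\ref{thm:main} states that the SAA value $\hat V_0$ and the SAA
feedback policy $\hat\pi$ satisfy
\begin{align}\label{eq:intro}
\E_D\Big[\big(\E^{\hat\pi}e^{-\lambda(\ell-\hat V_0)}\big)^{-(n-1)}\Big]\le K
\qquad\text{for every }\lambda>0 .
\end{align}
The inner expectation is under the true noise and the outer one is over the data. For a static
problem with $K$ decisions and $n-1$ samples, \eqref{eq:intro} is the usual combination of
Chernoff's method with a union bound. It implies an expected excess loss of at most
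$B\sqrt{\log K/(2(n-1))}$, and asymptotically no method has a better constant.

Second, we prove the analogue of Dudley's entropy bound for feedback policies
(Theorem~\ref{thm:chain}), along with lower bounds. For \eqref{eq:problem} with $L_C$-Lipschitz
$f_\theta$, the minimax number of samples per stage is, up to universal constants,
\[
\frac{T^2L_C^2}{\epsilon^2}\Big(Td+\log\frac1\delta\Big),\qquad
d=\begin{cases}
\log|\cA| & \text{for finite control spaces and arbitrary dynamics},\\
d_\cA T\log L & \text{for $L$-Lipschitz systems with $L>1$ and $T$ large.}
\end{cases}
\]
SAA attains this rate. Thus $d_\cS$, $d_\Theta$ and the hidden logarithms can be removed from
\eqref{eq:CL}. The extra factor of $T$ disappears for finite control spaces. For continuous
controls it is unavoidable, even when the state is a scalar.

Third, we give two applications. For $\phi$-divergence risks we obtain nearly matching bounds for
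every superlinear $\phi$. For the Cressie--Read family with conjugate exponent $k_*$, the power of
$1/\epsilon$ falls from $2k_*$ in \cite{CL} to $\max\{2,k_*\}$. For discounted SOC on a general state
space, the minimax total sample size is of order $\log|\cA|/((1-\gamma)^4\epsilon^2)$, in contrast
with the exponent $3$ for finite state spaces.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:finite} proves \eqref{eq:intro}. Section~\ref{sec:general} contains the entropy
bound and the minimax rates for \eqref{eq:problem}. Section~\ref{sec:app} presents the applications.

\medskip
\noindent{\bf Notations.}
Throughout, $T\ge1$, $n\ge2$ and $\delta\in(0,1)$. All spaces are standard Borel and all maps are
measurable. The letters $c,C$ denote positive universal constants. We write $Pv=\int v\,dP$, and
$\kl(p,q)=\KL(\Ber(p)\|\Ber(q))$. The Hellinger distance is given by
$\dH^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. We use the standard relations
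$\mathrm{TV}\le\dH$ and $\dH^2\le\KL\le\chi^2$ \cite[Section 2.4]{Tsybakov}.

\section{Stochastic Optimal Control with Finite Control Spaces}\label{sec:finite}

The state plays no role in our argument, so we begin by eliminating it.

\subsection{Finite-horizon Problems and Their Sample Average Approximation}

At each stage $t=0,\dots,T$ a control $a_t$ is chosen, after which $\xi_t\sim P_t$ is revealed. Let
$h_t=(a_0,\xi_0,\dots,a_{t-1},\xi_{t-1})$ be the history and $P=\bigotimes_tP_t$. In this section
the sequence $a=(a_0,\dots,a_T)$ must belong to a finite set $\cK$ of cardinality $K$. A control
$a_t$ is available at $h_t$ if $(a_0,\dots,a_t)$ extends to an element of $\cK$. A \emph{loss} is a
bounded function $\ell(a,\xi)$. We put $V^\pi=\E^\pi\ell$ and $V^*=\min_\pi V^\pi$.

The data $D=(D_0,\dots,D_T)$ are independent, and $D_t$ consists of $n$ independent draws from $P_t$,
with empirical distribution $\hat P_t$. The symbol $\E_D$ denotes expectation over the data. The
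symbol $\E^\pi$ denotes expectation over a new trajectory with noise law $P$, the data being held
fixed. We write $\hat\E^\pi$ when the noise law is $\bigotimes_t\hat P_t$. The dynamic programming
equations of SAA are
\begin{align}\label{eq:dp}
\hat V_{T+1}=\ell,\qquad
\hat Q_t(h_t,a_t)=\hat P_t\hat V_{t+1}(h_t,a_t,\cdot),\qquad
\hat V_t(h_t)=\min_{a_t}\hat Q_t(h_t,a_t),
\end{align}
and $\hat V_0=\min_\pi\hat\E^\pi\ell$. These functions are defined at every history, including those
that do not occur in the sample. A policy is \emph{greedy} for $\ell$ if at every history it selects
a minimizer in \eqref{eq:dp}. Ties may be broken in any data-dependent way.

In \eqref{eq:problem}, the total cost $X=\sum_tc_t(s_t,a_t)$ is a function of $(a,\xi)$, so
$\ell_\theta=f_\theta(X)$ is a loss. Its value functions $\hat V^\theta_t$ depend on the history only
through the state and the accumulated cost $x_t$. After subtracting $f_\theta(x_t)$, equations
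\eqref{eq:dp} become the augmented equations of \cite{CL}; see also \cite{BO}. The output of SAA is
\begin{align}\label{eq:saa}
\hat\cR^*=\min_{\theta\in\Theta}\hat V_0^\theta,
\qquad\text{together with a policy $\hat\pi$ that is greedy for $\ell_{\hat\theta}$},
\end{align}
where $\hat\theta$ is a minimizer. If none exists, an approximate minimizer may be used, and its
tolerance is added to the bounds below. A finite MDP with a generative model is the special case in
which $\xi_t$ lists an independent successor for each state-action pair. Then $n$ is the number of
samples per pair and stage.

\subsection{Sample Complexity of Policy Evaluation and Optimization}

\subsubsection{Policy Evaluation}

Evaluation reduces to ordinary Monte Carlo by the averaging argument of Hoeffding
\cite[Section 5]{Hoeffding}, a version of which is used for MDPs in \cite{KSG}. The next two results
do not require finite control spaces.

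\begin{lemma}\label{lem:avg}
Fix a policy $\pi$ and a bounded function $Z$ of the trajectory. Let $\mu$ and $\hat\mu$ be the laws
of $Z$ under $\E^\pi$ and $\hat\E^\pi$. On an extended probability space,
$\hat\mu=\E[\mu_n\mid D]$, where $\mu_n$ is the empirical measure of $n$ independent draws from
$\mu$. In particular, for every $\lambda\in\R$,
\begin{align}\label{eq:avg}
\E_D\hat\E^\pi Z=\E^\pi Z,\qquad
\E_D\exp(n\lambda\hat\E^\pi Z)\le(\E^\pi e^{\lambda Z})^n .
\end{align}
\end{lemma}

\begin{proof}
Permute each $D_t$ uniformly and independently, and let the $i$-th scenario consist of the $i$-th
entries. Run $\pi$ on each scenario with independent randomization, and let $\mu_n$ be the empirical
law of the resulting values of $Z$. The scenarios are independent with law $P$. Given $D$, each has
law $\bigotimes_t\hat P_t$. This proves the first claim, and Jensen's inequality gives
\eqref{eq:avg}.
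\end{proof}

\begin{assumption}\label{ass:f}
Every $f_\theta$ is $L_C$-Lipschitz on $[0,T+1]$, and $\inf_\theta f_\theta(0)>-\infty$.
\end{assumption}

No condition is placed on the set $\Theta$. Let $\hat\cR^\pi=\inf_\theta\hat\E^\pi\ell_\theta$.

\begin{proposition}\label{prop:eval}
Under Assumption~\ref{ass:f}, each fixed policy $\pi$ satisfies, with probability at least $1-\delta$,
\[
|\hat\cR^\pi-\cR^\pi|\le(T+1)L_C\sqrt{\log(3/\delta)/n}.
\]
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:avg} with $Z=X$. Let $\hat x$ and $x_n$ be the uniform distances from the
distribution function of $\mu$ to those of $\hat\mu$ and $\mu_n$. The inequality
$\Pr(x_n>x)\le2e^{-2nx^2}$ of \cite{Massart} gives $\E e^{nx_n^2}\le3$. By convexity
$\E_De^{n\hat x^2}\le3$. Integration by parts gives $|\hat\cR^\pi-\cR^\pi|\le(T+1)L_C\hat x$, and
Markov's inequality finishes the proof.
\end{proof}

\subsubsection{Policy Optimization}

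A greedy policy depends on the data, so Lemma~\ref{lem:avg} does not apply to it. However, once the
new noise $\xi$ is fixed, every policy plays one of the same $K$ sequences. We can therefore take a
union bound inside the integral over $\xi$. Pathwise maximization of this kind is familiar from
information relaxation \cite{BSS}.

\begin{lemma}\label{lem:path}
Let $\cJ$ be a finite set. For $j\in\cJ$, let $g_t(j,\xi)$ be a function of $\xi$ and
$D_t,\dots,D_T$. Suppose that for each fixed $t$, $j$ and $\xi$,
\[
\E_D\big[e^{g_t(j,\xi)}\mid D_{t+1},\dots,D_T\big]\le1 .
\]
Then there is a function $Y$ of the data with $\E_DY\le|\cJ|$ such that
$\E^\pi\exp(\sum_tg_t(j(a),\xi))\le Y$ simultaneously for all policies $\pi$ and all maps
$a\mapsto j(a)\in\cJ$.
\end{lemma}

\begin{proof}
Take $Y=\int\sum_{j}\exp(\sum_tg_t(j,\xi))\,P(d\xi)$. The domination holds because $\xi$ has law $P$
under every policy. For fixed $(j,\xi)$, integrating out $D_0,D_1,\dots,D_T$ in this order gives
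$\E_D\exp(\sum_tg_t(j,\xi))\le1$. Now apply Tonelli's theorem.
\end{proof}

The proof of our main theorem combines two martingales. One runs backward in time through the data,
and uses the standard fact that $\hat V_{t+1}$ is independent of $D_t$. The other runs forward along
the new trajectory. They have the same normalizing factors, which therefore never need to be
estimated.

\begin{theorem}\label{thm:main}
Let $\ell$ be any loss and let $\hat\pi$ be greedy for $\ell$. For every $\lambda>0$,
\begin{align}\label{eq:main}
\E_D\Big[\big(\E^{\hat\pi}e^{-\lambda(\ell-\hat V_0)}\big)^{-(n-1)}\Big]\le K .
\end{align}
\end{theorem}

\begin{proof}
Put $\beta=\lambda(n-1)/n$. For a path $(a,\xi)$ define
\[
v_t=\hat V_{t+1}(h_t,a_t,\cdot),\qquad
g_t(a,\xi)=-n\beta\hat P_tv_t-n\log P_te^{-\beta v_t},\qquad G=\sum_{t=0}^Tg_t .
\]
For a fixed path, $v_t$ is determined by $D_{t+1},\dots,D_T$. Moreover $e^{g_t}$ is the product of
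$e^{-\beta v_t(z)}/P_te^{-\beta v_t}$ over the $n$ sample points $z$ of $D_t$. Its conditional
expectation is therefore $1$. Lemma~\ref{lem:path} with $\cJ=\cK$ yields
\begin{align}\label{eq:backward}
\E_D\E^{\hat\pi}e^{G}\le K .
\end{align}

Now fix the data and run $\hat\pi$. Given $(h_t,a_t)$, the variable
$e^{-\beta v_t(\xi_t)}/P_te^{-\beta v_t}$ has mean $1$. We have $v_t(\xi_t)=\hat V_{t+1}(h_{t+1})$,
and $\hat P_tv_t=\hat V_t(h_t)$ because $\hat\pi$ is greedy. Hence
\[
1=\E^{\hat\pi}\prod_{t=0}^T\frac{e^{-\beta v_t(\xi_t)}}{P_te^{-\beta v_t}}
=\E^{\hat\pi}\prod_{t=0}^Te^{-\beta(\hat V_{t+1}(h_{t+1})-\hat V_t(h_t))+g_t/n}
=\E^{\hat\pi}\big[e^{-\beta(\ell-\hat V_0)}e^{G/n}\big].
\]
H\"older's inequality with exponents $n/(n-1)$ and $n$ gives
\[
1\le\big(\E^{\hat\pi}e^{-\lambda(\ell-\hat V_0)}\big)^{n-1}\,\E^{\hat\pi}e^G .
\]
Together with \eqref{eq:backward}, this proves \eqref{eq:main}.
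\end{proof}

\begin{corollary}\label{cor:main}
Suppose $\ell$ takes values in $[0,B]$ and $\hat\pi$ is greedy. Then
\begin{align}\label{eq:expected}
\E_DV^{\hat\pi}-V^*\le B\sqrt{\frac{\log K}{2(n-1)}} .
\end{align}
Moreover, with probability at least $1-\delta$,
\[
V^{\hat\pi}-B\sqrt{\frac{\log(2K/\delta)}{2(n-1)}}\le\hat V_0
\le V^*+B\sqrt{\frac{\log(2/\delta)}{2n}} .
\]
\end{corollary}

\begin{proof}
Hoeffding's lemma gives $\log\E^{\hat\pi}e^{-\lambda\ell}\le-\lambda V^{\hat\pi}+\lambda^2B^2/8$.
Substituting in \eqref{eq:main},
\[
\E_D\exp\big((n-1)\lambda(V^{\hat\pi}-\hat V_0)\big)\le K\exp\big((n-1)\lambda^2B^2/8\big).
\]
Apply Jensen's or Markov's inequality and optimize $\lambda$ to bound $V^{\hat\pi}-\hat V_0$. For a
fixed optimal policy $\pi^*$ we have $\hat V_0\le\hat\E^{\pi^*}\ell$. Thus \eqref{eq:avg} gives
$\E_D\hat V_0\le V^*$ and, with Hoeffding's lemma, the upper bound on $\hat V_0$.
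\end{proof}

The usual strong converse argument shows that \eqref{eq:expected} is sharp for every large set $\cK$.

\begin{proposition}\label{prop:sharp}
For every $\cK$ there is a loss with values in $[0,B]$ for which every method has worst-case expected
excess loss at least $(1-o(1))B\sqrt{\log K/(2n)}$, as $K\to\infty$ and $n/\log K\to\infty$.
\end{proposition}

\begin{proof}
Let $\xi_T\in\{0,1\}^{\cK}$ be the only noise, and let $\ell=B\xi_{T,a}$. Fix $r\in(0,1)$ and put
$\zeta=r\sqrt{\log K/(2n)}$. The coordinates of $\xi_T$ are independent with mean $1/2$, except for a
uniformly chosen coordinate $\nu$ with mean $1/2-\zeta$. Let $W_\nu$ be the log-likelihood ratio of
the data against the model in which all means are $1/2$. By a change of measure, the sequence $a$
played by any learned policy satisfies
\[
\Pr(a=\nu)\le\Pr(W_\nu>r\log K)+K^{r-1}.
\]
Under $\nu$, the variable $W_\nu$ has mean $(r^2+o(1))\log K$ and variance $O(\log K)$. So the right
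side tends to $0$, and the expected excess loss is $(1-o(1))B\zeta$. Let $r\uparrow1$.
\end{proof}

For an unconstrained system with $|\cA|$ controls, $\log K=(T+1)\log|\cA|$. For optimal stopping
$K\le T+2$, so $O(B^2\log(T/\delta)/\epsilon^2)$ samples per stage suffice for every path-dependent
payoff.

\begin{remark}[Windows of stages]\label{rem:window}
In the proof of Theorem~\ref{thm:main} one may restrict all sums and products to $t_0\le t<t_1$.
This gives \eqref{eq:main} with $\hat V_{t_1}(h_{t_1})-\hat V_{t_0}(h_{t_0})$ in place of
$\ell-\hat V_0$, and with the number of admissible prefixes $(a_0,\dots,a_{t_1-1})$ in place of $K$.
Only the stages in the window need to have sample size $n$.
\end{remark}

\begin{remark}[Adaptive order of observation]
Suppose there are independent variables $z_1,\dots,z_m$, with $n$ samples of each, and that
$\xi_t=z_{i_t}$. The index $i_t$ is determined by $(a_0,\dots,a_t)$ and is never repeated. Then
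Theorem~\ref{thm:main} and Corollary~\ref{cor:main} still hold. Indeed, for fixed $a$ the function
$v_t$ does not involve the samples of $z_{i_0},\dots,z_{i_t}$. In Lemma~\ref{lem:path} we integrate
over $z$, and remove the samples in the order $i_0,i_1,\dots$; Lemma~\ref{lem:avg} applies to
scenarios $z$. For adaptive probing problems with $\log K=O(m\log m)$, such as stochastic knapsack,
this gives $n=O(B^2(m\log m+\log(1/\delta))/\epsilon^2)$ without the monotonicity or finite support
assumed in \cite{GHTZ}.
\end{remark}

\section{Risk-averse Stochastic Optimal Control}\label{sec:general}

Problem \eqref{eq:problem} involves infinitely many losses $\ell_\theta$, and possibly infinitely many
controls. A net at a single scale would lose a logarithm for the controls, and a power of
$1/\epsilon$ for an infinite-dimensional $\Theta$. We avoid both losses by chaining \cite{Dudley}.

\subsection{An Entropy Bound for Feedback Policies}

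Let $(\cA_t,\rho_t)$ be compact metric spaces, with every control sequence admissible. Let $\cL$ be a
family of losses such that
\[
|\ell|\le B,\qquad|\ell(a,\xi)-\ell(a',\xi)|\le\max_t\rho_t(a_t,a_t')\qquad\text{for all }\ell\in\cL .
\]
The functions in \eqref{eq:dp} inherit this continuity, so measurable greedy policies exist. With
$\cN$ denoting covering numbers, define
\[
\cH(\eta)=\log\cN(\cL,\|\cdot\|_\infty,\eta/2)+\sum_{t=0}^T\log\cN(\cA_t,\rho_t,\eta/2).
\]
We will compare value functions at consecutive scales. Their difference does not satisfy a Bellman
equation, so we need an additive substitute for the exponential identity in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:quad}
Let $v$ be a fixed function with $|v|\le b$, let $0<\kappa\le1/4$, and put $\psi(x)=x-\kappa x^2/b$.
Then
\[
\E_D\exp\Big(\frac{\kappa n}{9b}\big[P_t\psi(v)-\psi(\hat P_tv)\big]\Big)\le1 .
\]
\end{lemma}

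\begin{proof}
By scaling let $b=1$. Put $m=\lfloor n/2\rfloor$ and $r=\kappa n/(9m)\le\kappa/3$. Let $\sigma^2$ be
the variance of $v$ under $P_t$, and let $v_1,\dots,v_n$ be its sampled values. The variable
$Z=P_t\psi(v)-\psi((v_1+v_2)/2)$ has mean $-\kappa\sigma^2/2$. Since $\psi$ is $3/2$-Lipschitz on
$[-1,1]$, we have $\mathrm{Var}(Z)\le9\sigma^2/8$ and $|Z-\E_DZ|\le3$. Using $e^x\le1+x+x^2$ for
$|x|\le1$,
\[
\log\E_De^{rZ}\le-r\kappa\sigma^2/2+9r^2\sigma^2/8\le0 .
\]
The mean $\hat P_tv$ is the average, over all orderings of the sample, of the average of the first
$m$ disjoint pair means. By concavity, $m[P_t\psi(v)-\psi(\hat P_tv)]$ is at most an average of sums
of $m$ independent copies of $Z$. Jensen's inequality bounds the expectation in the statement by
$(\E_De^{rZ})^m\le1$.
\end{proof}

\begin{theorem}\label{thm:chain}
Let $0<\epsilon\le B$ and suppose that
\begin{align}\label{eq:chain}
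n\ge\frac{C}{\epsilon^2}\Big(\int_{\epsilon/80}^B\sqrt{\cH(\eta)}\,d\eta+B\sqrt{\log(2/\delta)}\Big)^2
+C\,\cH\Big(\frac{\epsilon}{40(T+1)}\Big).
\end{align}
Then with probability at least $1-\delta$, we have $\E^{\hat\pi}\ell\le\hat V_0+\epsilon$
simultaneously for all $\ell\in\cL$ and all policies $\hat\pi$ that are greedy for $\ell$.
\end{theorem}

\begin{proof}
\emph{Step 1: approximating problems.}
Let $J$ be the least integer with $2^{-J}B\le\epsilon/20$. Put $\eta_k=2^{-k}B$ for $0\le k\le J$, and
$\eta_{J+1}=\eta_J/(T+1)$. Given $\ell\in\cL$, set $\ell^0=0$. For $k\ge1$, obtain $\ell^k$ by rounding
$\ell$ and each control to fixed minimal $(\eta_k/2)$-nets. Then $|\ell^k-\ell|\le\eta_k$ for all $k$.
Let $\hat V^k_t,\hat Q^k_t$ solve \eqref{eq:dp} for $\ell^k$. They are within $\eta_k$ of
$\hat V_t,\hat Q_t$.

For a policy $\hat\pi$ that is greedy for $\ell$, define
\[
\Delta^k_t=\hat Q^k_t(h_t,a_t)-\hat V^k_t(h_t)\ge0,\qquad
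\Gamma_k=\E^{\hat\pi}\sum_{t=0}^T\Delta^k_t,\qquad
\cE_k=\E^{\hat\pi}\ell^k-\hat V^k_0-\Gamma_k .
\]
We have $\cE_0=0$. Greediness gives $\Delta_t^{J+1}\le2\eta_{J+1}$, hence $\Gamma_{J+1}\le2\eta_J$ and
\begin{align}\label{eq:reduce}
\E^{\hat\pi}\ell-\hat V_0\le\cE_{J+1}+\Gamma_{J+1}+2\eta_{J+1}\le\cE_{J+1}+3\eta_J .
\end{align}

\emph{Step 2: one link of the chain.}
For $0\le k\le J$ let
\[
x_k=2\cH(\eta_{k+1})+\log(2^{k+1}/\delta),\qquad\kappa_k=3\sqrt{x_k/n}.
\]
Since $\eta_J>\epsilon/40$, condition \eqref{eq:chain} with $C$ large ensures $\kappa_k\le1/10$. Fix
$k$ and put $U_t=\hat V^{k+1}_t-\hat V^k_t$, so that $|U_t|\le b:=2\eta_k$. Let $\psi$ be as in
Lemma~\ref{lem:quad} with $\kappa=\kappa_k$, and set
\[
g_t=\frac{\kappa_kn}{9b}\Big[P_t\psi\big(U_{t+1}(h_t,a_t,\cdot)\big)
-\psi\big(\hat P_tU_{t+1}(h_t,a_t,\cdot)\big)\Big].
\]
This depends on $(\ell,a)$ only through the roundings at levels $k$ and $k+1$. Let $\cJ$ be the set
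of such pairs of roundings that occur, so $|\cJ|\le e^{2\cH(\eta_{k+1})}$. Lemma~\ref{lem:quad},
applied conditionally on $D_{t+1},\dots,D_T$, verifies the hypothesis of Lemma~\ref{lem:path}. By
Markov's and Jensen's inequalities, outside an event of probability $2^{-k-1}\delta$ we have
$\E^{\hat\pi}\sum_tg_t\le x_k$ for all $\ell$ and $\hat\pi$. Since
$\E^{\hat\pi}P_t\psi(U_{t+1})=\E^{\hat\pi}\psi(U_{t+1})$, this reads
\[
\E^{\hat\pi}\psi(U_{T+1})-\psi(U_0)
+\E^{\hat\pi}\sum_{t=0}^T\big[\psi(U_t)-\psi(\hat P_tU_{t+1})\big]\le\kappa_kb .
\]
On $[-b,b]$ we have $x-\kappa_kb\le\psi(x)\le x$ and $\psi(x)-\psi(y)\ge x-y-2\kappa_k|x-y|$. Also
\[
U_t-\hat P_tU_{t+1}=\Delta^k_t-\Delta^{k+1}_t,\qquad
\cE_{k+1}-\cE_k=\E^{\hat\pi}U_{T+1}-U_0+\Gamma_k-\Gamma_{k+1}.
\]
It follows that
\begin{align}\label{eq:link}
\Gamma_k-\Gamma_{k+1}-4\eta_k\ \le\ \cE_{k+1}-\cE_k\ \le\ 2\kappa_k(2\eta_k+\Gamma_k+\Gamma_{k+1}),
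\end{align}
where the left inequality uses only $|U_t|\le2\eta_k$. With probability at least $1-\delta$,
\eqref{eq:link} holds for all $k\le J$.

\emph{Step 3: the gaps do not accumulate.}
The trivial bound on $\Gamma_k$ is $2(T+1)\eta_k$, which is too large. But the outer terms of
\eqref{eq:link} and $\kappa_k\le1/10$ give
\[
\Gamma_k\le\tfrac32\Gamma_{k+1}+\tfrac{11}2\eta_k .
\]
Starting from $\Gamma_{J+1}\le2\eta_J$, backward induction shows that $\Gamma_{k+1}\le11\eta_k$ and
$\Gamma_k\le22\eta_k$ for all $k\le J$. So $\cE_{k+1}-\cE_k\le70\kappa_k\eta_k$. Summing in
\eqref{eq:reduce} and using that $\cH$ is nonincreasing,
\[
\E^{\hat\pi}\ell-\hat V_0\le10\eta_J+70\sum_{k<J}\kappa_k\eta_k
\le\frac\epsilon2+\frac{C'}{\sqrt n}\Big(\int_{\eta_J/2}^B\sqrt{\cH(\eta)}\,d\eta
+B\sqrt{\log(2/\delta)}\Big)
\]
for a universal $C'$. By \eqref{eq:chain} this is at most $\epsilon$.
\end{proof}

\subsection{Sample Complexity of Risk-averse Policy Optimization}

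We consider two classes of systems. The second contains the class studied in \cite{CL}.

\begin{assumption}\label{ass:sys}
One of the following holds.
\begin{itemize}
\item[(i)] Each $\cA_t$ has at most $|\cA|$ elements, where $|\cA|\ge2$. We put $d=\log|\cA|$.
\item[(ii)] We have $\cS_t\subseteq\R^{d_\cS}$, and $\cA_t$ is a compact subset of a ball of radius
$R\ge1$ in $\R^{d_\cA}$. The maps $c_t$ and $F_t(\cdot,\cdot,\xi)$ are $L$-Lipschitz in $(s,a)$ for
the Euclidean norm, with $L\ge1$. We put $\Lambda=(T+1)L^{T+1}$ and $d=d_\cA\log(R\Lambda)$.
\end{itemize}
\end{assumption}

\subsubsection{Upper Bound}

\begin{theorem}\label{thm:upper}
Let Assumptions~\ref{ass:f} and~\ref{ass:sys} hold, and let $0<\epsilon\le(T+1)L_C$. If
\[
n\ge\frac{CT^2L_C^2}{\epsilon^2}\Big(Td+\log\frac2\delta\Big),
\]
then with probability at least $1-\delta$ the SAA output \eqref{eq:saa} satisfies
$|\hat\cR^*-\cR^*|\le\epsilon$ and $\cR^{\hat\pi}\le\cR^*+\epsilon$.
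\end{theorem}

\begin{proof}
Let $B=(T+1)L_C$. Let $\cL$ consist of all losses $f(X)$ with $f$ being $L_C$-Lipschitz and $f(0)=0$.
Approximation by piecewise linear functions with slopes $\pm L_C$ gives
$\log\cN(\cL,\|\cdot\|_\infty,\eta)\le CB/\eta$ \cite{KT}.

In case (i), take $\rho_t=2B\,\mathbf 1\{a_t\ne a_t'\}$. Then $\cH(uB)\le C/u+(T+1)d$ for $u\in(0,1]$.

In case (ii), drive the system with the same noise and two control sequences satisfying
$\max_t\|a_t-a_t'\|\le r$. The distances $e_t$ between the states satisfy $e_0=0$ and
$e_{t+1}\le L(e_t+r)$. So the costs at stage $t$ differ by at most
$r\sum_{j=1}^{t+1}L^j\le\Lambda r$, and we may take $\rho_t=B\Lambda\|a_t-a_t'\|$. The volume bound
for covering numbers gives
\[
\cH(uB)\le C/u+(T+1)d_\cA\log(1+4R\Lambda/u).
\]

In both cases the integral in \eqref{eq:chain} is at most $CB\sqrt{Td}$. The last term of
\eqref{eq:chain} is at most $CTdB/\epsilon$; in case (ii) this uses $\Lambda\ge T+1$. Hence
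Theorem~\ref{thm:chain} applies with $\epsilon/2$ and $\delta/2$. Each $\ell_\theta$ differs from a
member of $\cL$ by a constant, which changes neither the greedy policies nor the difference
$\E^{\hat\pi}\ell-\hat V_0$. Therefore
\[
\cR^*\le\cR^{\hat\pi}\le\E^{\hat\pi}\ell_{\hat\theta}\le\hat\cR^*+\epsilon/2 .
\]
Finally, apply Proposition~\ref{prop:eval} to a fixed $(\epsilon/4)$-optimal policy $\pi$. With
probability at least $1-\delta/2$ it gives $\hat\cR^*\le\hat\cR^\pi\le\cR^*+\epsilon/2$.
\end{proof}

Theorem~\ref{thm:upper} covers every spectral risk measure in Example~\ref{ex:spectral} with
$\int\alpha^{-1}w(d\alpha)<\infty$.

\begin{remark}[All initial states]
The bounds in \cite{CL} hold for all initial states at once. To obtain this here, include in $\cL$
the losses from every initial state. Then apply Proposition~\ref{prop:eval} at each point of $\cS_0$
if it is finite, or on a net of $\cS_0$ in case (ii), where $\cR^*$ and $\hat\cR^*$ are
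$B\Lambda$-Lipschitz in $s_0$. This adds to $Td$ the term $\log|\cS_0|$, or
$d_\cS\log(R\Lambda B/\epsilon)$ if $\cS_0$ has radius $R$. The state dimension is then paid for
once, and not at every stage.
\end{remark}

\subsubsection{Lower Bound}

We use the following form of Fano's inequality.

\begin{lemma}\label{lem:fano}
Let $\nu$ be uniform on $\{1,\dots,M\}$ with $M\ge2$, and let the observation have law $Q_\nu$. If
$\max_j\KL(Q_j\|Q_0)\le\frac16\log M$ for some law $Q_0$, then every randomized guess of $\nu$ is
correct with probability at most $3/4$.
\end{lemma}

\begin{proof}
Let $q$ be the probability of a correct guess. Data processing and convexity give
$\kl(q,1/M)\le\frac16\log M$. On the other hand $\kl(3/4,1/2)>0.13>\frac16\log2$, and for $M\ge3$ we
have $\kl(3/4,1/M)\ge\frac34\log M-0.57>\frac16\log M$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $T\ge3$, $f_\theta(z)=L_Cz$, $0<\epsilon\le cTL_C$ and $\delta\le1/16$. For each case of
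Assumption~\ref{ass:sys} there is a system with the following property. Any method that returns an
$\epsilon$-optimal policy with probability at least $1-\delta$, for all noise laws, needs
\[
n\ge\frac{cT^2L_C^2}{\epsilon^2}\Big(Td'+\log\frac1\delta\Big).
\]
In case (i), $d'=\log|\cA|$ and the system has two states. In case (ii), $d'=d_\cA(1+T\log L)$ and
the system has $d_\cS=R=1$. If $d'\ge C\log T$, the term involving $Td'$ is also necessary for
estimating $\cR^*$ within $\epsilon$.
\end{theorem}

\begin{proof}
By scaling let $L_C=1$. Put $m=\lfloor T/3\rfloor$, $p=1/(16m)$, $\zeta=6144\,\epsilon/T\le1/2$ and
$p'=(1+\zeta)p$.

\emph{The system.}
In case (ii), let $\cS_t=[0,1]$ and $s_0=0$, and let $\cA_t$ be the unit ball. Put $r=L^{-m}/2$ and
choose a maximal $r$-separated set $a^1,\dots,a^M$ in the ball. By volume, $M\ge(2L^m)^{d_\cA}$. Let
$b_j(a)=[r/2-\|a-a^j\|]_+$. For $\xi\in\{0,1\}^M$ define
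\[
F_t(s,a,\xi)=\begin{cases}
\max\{s,\ \max_j\xi_jb_j(a)\}, & t<m,\\
\min\{Ls,1\}, & m\le t<2m,\\
s, & t\ge2m,
\end{cases}
\qquad c_t(s,a)=(1-s)\mathbf 1\{t\ge2m\}.
\]
These maps are $L$-Lipschitz. In case (i), use the same formulas with $M=|\cA|$, $L=1$ and
$b_j(a)=\frac14\mathbf 1\{a=a^j\}$; the states are then $0$ and $1/4$. In both cases $\log M\ge cd'$.

Let $j_t$ be the index of the point $a^j$ nearest to $a_t$. Call stage $t<m$ a \emph{success} if
$\xi_{t,j_t}=1$. Without a success $s_{2m}=0$. With one, $s_{2m}\le1/4$, and equality holds if the
policy plays only the points $a^j$. At least $T/3$ stages carry a cost. So the excess cost of a
policy is at least $\frac T{12}(q-q^*)$, where $q$ is its probability of no success and $q^*$ is the
least possible value of $q$.

\emph{The term $Td'$.}
Draw $\nu_0,\dots,\nu_{m-1}$ independently and uniformly from $\{1,\dots,M\}$. Let $\xi_t$ have
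independent Bernoulli coordinates with mean $p$, except that coordinate $\nu_t$ has mean $p'$. Let
$I_t$ be the event of no success before stage $t$. Telescoping $(1-p')^{m-t}\Pr(I_t)$ gives
$q^*=(1-p')^m$ and
\begin{align}\label{eq:tele}
q-q^*=\zeta p\sum_{t<m}(1-p')^{m-1-t}\Pr(I_t,\ j_t\ne\nu_t)\in[0,\zeta/16].
\end{align}
Suppose that
\begin{align}\label{eq:few}
2np\zeta^2\le\tfrac16\log M .
\end{align}
For a learned policy, $j_t$ is a function of $D_t$ and of variables independent of $(\nu_t,D_t)$. As
$\kl(p',p)\le2p\zeta^2$, Lemma~\ref{lem:fano} gives $\Pr(j_t\ne\nu_t)\ge1/4$ on average over $\nu$
and the data. Also $\Pr(I_t)\ge(1-p')^m\ge7/8$. By \eqref{eq:tele}, the variable
$16(q-q^*)/\zeta\in[0,1]$ has mean at least $\frac78\cdot\frac18$. It therefore exceeds $1/32$ with
probability at least $5/64>\delta$. On that event the excess cost exceeds $T\zeta/6144=\epsilon$.
Hence \eqref{eq:few} must fail, which means $n\ge cT^3\log M/\epsilon^2$.

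\emph{The term $\log(1/\delta)$.}
Let $\xi_t=0$ for $t\ge1$. Let the coordinates of $\xi_0$ be independent with mean $1/2$, except
that coordinate $\nu\in\{1,2\}$ has mean $(1+\zeta)/2$. An $\epsilon$-optimal policy has $j_0=\nu$
with probability above $1/2$, so it identifies $\nu$. The divergence between the two data laws is at
most $3n\zeta^2$. The two error probabilities of a test sum to at least $\frac12e^{-\KL}$
\cite[Lemma 2.6]{Tsybakov}, so $3n\zeta^2\ge\log(1/(4\delta))$.

\emph{Estimating $\cR^*$.}
If $d'\ge C\log T$ then $M\ge T^2$. Compare the random instance above with the instance in which all
means equal $p$. Their optimal values differ by at least
$\frac T{12}\cdot\frac78\cdot\frac\zeta{16}>2\epsilon$. Under \eqref{eq:few}, the $\chi^2$-divergence
of the mixture of data laws from the second data law satisfies
\[
1+\chi^2\le\big(1+e^{2np\zeta^2}/M\big)^m\le\exp(mM^{-5/6})\le e^{1/3}.
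\]
The total variation distance is then below $2/3$, so no test has both errors at most $1/16$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} agree up to universal constants in case (i). They agree
in case (ii) whenever $L^T\ge(T+1)R$. For fixed $L>1$, the order $T^4d_\cA/\epsilon^2$ per stage is
therefore intrinsic: expansion allows a single control to select among $L^{cTd_\cA}$ distinguishable
alternatives.

\section{Applications}\label{sec:app}

Throughout this section there are $|\cA|\ge2$ controls at each stage, and the system is otherwise
arbitrary.

\subsection{Risk-averse SOCs with $\phi$-divergences}

Let $\cR(\mu)$ be the risk in Example~\ref{ex:phi} of a cost with law $\mu$. It is positively
homogeneous in the cost, and concave in $\mu$ as an infimum of linear functionals. We assume
$\phi(x)/x\to\infty$; otherwise even single-stage estimation has no distribution-free guarantee
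\cite{Li}. Here Assumption~\ref{ass:f} typically fails. Theorem~\ref{thm:main} remains useful because
its statement does not involve the range of the loss. The relevant quantity is an inverse Hellinger
modulus in the sense of \cite{DL}. For $u\in(0,1]$ let
\[
N_\phi(u)=\sup\big\{\dH^{-2}(\mu,\mu'):\ \mu,\mu'\text{ are laws on }[0,1],\
\cR(\mu')-\cR(\mu)\ge u\big\}.
\]

\begin{lemma}\label{lem:phi}
Let $B>0$ and $u\in(0,1]$. There is a set $\Theta_u$ of at most $15/u^2$ parameters, each with
$f_\theta$ bounded on $[0,B]$, such that all laws $\mu,\mu'$ on $[0,B]$ satisfy
\begin{align}
\cR(\mu)&\le\min_{\theta\in\Theta_u}\mu f_\theta\le\cR(\mu)+2uB,\label{eq:grid}\\
|\cR(\mu')-\cR(\mu)|&\le uB\big(1+N_\phi(u)\KL(\mu'\|\mu)\big).\label{eq:modulus}
\end{align}
Moreover $N_\phi(u)<\infty$.
\end{lemma}

\begin{proof}
By \cite[Section 3.2]{Li}, the infimum over $\theta$ may be restricted to $[0,2B/\tau]\times[-B,B]$.
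Round $\theta_1$ up to a positive multiple of $uB/\tau$, and $\theta_2$ up to a multiple of $uB$. The
supremum in Example~\ref{ex:phi} does not increase, so $f_\theta$ increases by at most $2uB$. There
are at most $(3/u)(5/u)$ rounded values, and superlinearity makes each $f_\theta$ bounded on $[0,B]$.
This proves \eqref{eq:grid}. Applying \eqref{eq:grid} with arbitrarily small $u$ shows that $\cR$ is
uniformly continuous in total variation, so $N_\phi$ is finite.

For \eqref{eq:modulus}, scale to $B=1$. Suppose $x=\cR(\mu')-\cR(\mu)\ge u$, and let
$\tilde\mu=(1-u/x)\mu+(u/x)\mu'$. Concavity gives $\cR(\tilde\mu)-\cR(\mu)\ge u$. By convexity of
$\dH^2$,
\[
1/N_\phi(u)\le\dH^2(\mu,\tilde\mu)\le(u/x)\,\dH^2(\mu,\mu').
\]
The same holds with $\mu$ and $\mu'$ exchanged. Now use $\dH^2\le\KL$.
\end{proof}

\begin{theorem}\label{thm:phi}
Let $0<\epsilon\le T$ and $u=\epsilon/(7(T+1))$. If
\[
n\ge1+N_\phi(u)\Big((T+1)\log|\cA|+\log\frac{30}{u^2\delta}\Big),
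\]
then with probability at least $1-\delta$, SAA over $\Theta_u$ (with $B=T+1$) satisfies
$|\hat\cR^*-\cR^*|\le\epsilon$ and $\cR^{\hat\pi}\le\cR^*+\epsilon$. Conversely, let $T\ge2$,
$\epsilon\le T/32$ and $\delta\le1/16$. There is a system on which every method that returns an
$\epsilon$-optimal policy with probability at least $1-\delta$, for all noise laws, needs
\[
n\ge\tfrac16N_\phi(32\epsilon/T)\,\lfloor T/2\rfloor\log|\cA| .
\]
\end{theorem}

\begin{proof}
Put $\lambda=1/(uBN_\phi(u))$. Apply Theorem~\ref{thm:main} and Markov's inequality to each
$\theta\in\Theta_u$. With probability at least $1-\delta/2$,
\[
\hat\cR^*\ge-\lambda^{-1}\log\mu e^{-\lambda f_{\hat\theta}}-uB,
\]
where $\mu$ is the true law of $X$ under $\hat\pi$. Let $d\mu'\propto e^{-\lambda f_{\hat\theta}}d\mu$.
By \eqref{eq:modulus},
\[
-\lambda^{-1}\log\mu e^{-\lambda f_{\hat\theta}}=\mu'f_{\hat\theta}+\lambda^{-1}\KL(\mu'\|\mu)
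\ge\cR(\mu')+\lambda^{-1}\KL(\mu'\|\mu)\ge\cR(\mu)-uB .
\]
Hence $\cR^{\hat\pi}\le\hat\cR^*+2uB$.

Next fix a $uB$-optimal policy, and now let $\mu$ and $\hat\mu$ be its true and empirical cost laws.
Let $f$ minimize $\mu e^{\lambda f}$ over the convex hull of $\{f_\theta:\theta\in\Theta_u\}$, and let
$d\mu'\propto e^{\lambda f}d\mu$. First-order optimality gives $\mu'f\le\mu'f_\theta$ for all
$\theta\in\Theta_u$. By \eqref{eq:grid} and \eqref{eq:modulus},
\[
\lambda^{-1}\log\mu e^{\lambda f}=\mu'f-\lambda^{-1}\KL(\mu'\|\mu)\le\cR(\mu)+3uB .
\]
By \eqref{eq:avg} and Markov's inequality, $\hat\mu f$ exceeds the left side by at most $uB$ with
probability at least $1-\delta/2$. Then $\hat\cR^*\le\hat\mu f\le\cR^*+5uB$. As $7uB=\epsilon$, the
upper bound follows.

For the lower bound let $m=\lfloor T/2\rfloor$. The state records the word $j=(a_0,\dots,a_{m-1})$.
The only noise is $\xi_{m-1}\in[0,1]^{\cA^m}$, and its $j$-th coordinate is paid at every stage
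$t\ge m$. Take laws on $[0,1]$ with $\cR(\mu')-\cR(\mu)\ge32\epsilon/T$. Let the coordinates be
independent with law $\bar\mu=(\mu+\mu')/2$, except for a uniformly chosen coordinate $\nu$ with law
$\mu$. By concavity, a policy that plays $\nu$ with probability $w$ has excess risk at least
\[
\frac T2\cdot\frac{1-w}2\cdot\frac{32\epsilon}T=8(1-w)\epsilon .
\]
A successful method therefore guesses $\nu$ with probability at least
$\frac78\cdot\frac{15}{16}>\frac34$. Since
$\KL(\mu\|\bar\mu)\le\chi^2(\mu\|\bar\mu)\le\dH^2(\mu,\mu')$, Lemma~\ref{lem:fano} gives
$n\,\dH^2(\mu,\mu')\ge\frac16m\log|\cA|$. Take the supremum over $\mu,\mu'$.
\end{proof}

The values of $N_\phi$ for common divergences agree with the single-stage rates of \cite{DN,Li}. We
include the computation.

\begin{corollary}\label{cor:phi}
Fix $\phi$, $\tau$ and $\delta\le1/16$, let $T\ge2$, and let $\epsilon/T$ be small. Up to replacing
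$T\log|\cA|$ by $T\log|\cA|+\log(T/\epsilon)$ in the upper bound, the minimax number of samples per
stage is of order $T\log|\cA|$ times
\begin{itemize}
\item[(a)] $T^2/(\alpha\epsilon^2)$, for conditional value-at-risk at level $\alpha$;
\item[(b)] $(T/\epsilon)^{\max\{2,k_*\}}$, for the Cressie--Read function
$\phi(x)=\frac{x^k-kx+k-1}{k(k-1)}$, where $k>1$ and $k_*=k/(k-1)$;
\item[(c)] $\exp(\Theta(\tau T/\epsilon))$, for the Kullback--Leibler divergence.
\end{itemize}
The constants in (b) depend on $k$ and $\tau$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:phi} it suffices to estimate $N_\phi(u)$ for small $u$. Write $h=\dH(\mu,\mu')$.
For $0\le g\le b$, the triangle inequality in $L^2$ gives
\begin{align}\label{eq:sqrt}
\big|\sqrt{\mu'g}-\sqrt{\mu g}\big|\le\sqrt b\,h .
\end{align}

(a) Let $y\in[0,1]$ minimize $y+\alpha^{-1}\mu g$, where $g(z)=[z-y]_+$. Then $\mu g\le\alpha$, and
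\eqref{eq:sqrt} gives $\cR(\mu')-\cR(\mu)\le2h/\sqrt\alpha+h^2/\alpha$. So
$N_\phi(u)\le9/(\alpha u^2)$. The pair $\Ber(\alpha/2)$, $\Ber(\alpha/2+\alpha u)$ gives
$N_\phi(u)\ge1/(4\alpha u^2)$.

(b) By \cite[Lemma 1]{DN}, $\cR(\mu)=\inf_y\{y+c_k(\mu[\,\cdot-y]_+^{k_*})^{1/k_*}\}$ with
$c_k=(1+k(k-1)\tau)^{1/k}$. For laws on $[0,1]$ we may restrict to $-1/(c_k-1)\le y\le1$. Then
\eqref{eq:sqrt} gives $|\cR(\mu')-\cR(\mu)|=O(h^{\min\{1,2/k_*\}})$, which is the upper bound on
$N_\phi$. Conversely, $\Ber(u)$ lies in the divergence ball around $\Ber(p)$ when $p$ is a large
constant times $u^{k_*}$. As $\dH^2(\Ber(0),\Ber(p))\le2p$, we get $N_\phi(u)=\Omega(u^{-k_*})$. Also
fix $\mu=\Ber(p_0)$ with $p_0>0$ and $\cR(\mu)\le1/2$, and let $\mu'=(1-2u)\mu+2u\Ber(1)$. Concavity
gives $\cR(\mu')-\cR(\mu)\ge u$, while $h^2=O(u^2)$.

(c) With $p=ue^{-\tau/u}$ we have $\kl(u,p)\le\tau$, so $N_\phi(u)\ge e^{\tau/u}/2$. In the dual
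formula $\cR(\mu)=\inf_{y>0}\{y\tau+y\log\int e^{z/y}\mu(dz)\}$, the restriction $y\ge u/(2\tau)$ costs
at most $u/2$. For such $y$, replacing $\mu$ by $\mu'$ changes the objective by at most
$y(e^{1/y}-1)h\le e^{2\tau/u}h$. Hence $N_\phi(u)\le4u^{-2}e^{4\tau/u}$.
\end{proof}

\subsection{Discounted SOCs}

Now let the dynamics, the cost and the noise law be stationary. The objective is
$V^\pi=\E^\pi\sum_{t\ge0}\gamma^tc(s_t,a_t)$ with $\gamma\in[1/2,1)$, and a total of $N$ noise samples
is available.

\begin{theorem}\label{thm:disc}
Let $N\ge(1-\gamma)^{-2}\log|\cA|$. For every system there is a method such that, for every noise law,
\[
\E_DV^{\hat\pi}-V^*\le\frac{C}{(1-\gamma)^2}\sqrt{\frac{\log|\cA|}{N}} .
\]
For some system, every method has worst-case expected excess cost at least the same quantity with $c$
in place of $C$.
\end{theorem}

\begin{proof}
Let $m=\lceil1/(1-\gamma)\rceil$ and divide time into blocks of $m$ stages. Give each stage of block
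$j\ge0$ its own $n_j=\lfloor2^{-j-1}N/m\rfloor$ samples. Let $J$ be the first index with $n_J<2$. Use
a greedy policy for the discounted cost of the first $Jm$ stages, and arbitrary controls afterwards.
The truncation costs at most $e^{-J}/(1-\gamma)\le2\sqrt{m/N}/(1-\gamma)$.

For $j<J$, the increment $Z_j=\hat V_{(j+1)m}-\hat V_{jm}$ along the trajectory satisfies
$|Z_j|\le e^{-j}/(1-\gamma)$. Remark~\ref{rem:window} and the proof of Corollary~\ref{cor:main} give
\[
\E_D\E^{\hat\pi}Z_j\le\frac{2e^{-j}}{1-\gamma}\sqrt{\frac{(j+1)m\log|\cA|}{2(n_j-1)}}
\le\frac{Ce^{-j}2^{j/2}\sqrt{j+1}}{(1-\gamma)^2}\sqrt{\frac{\log|\cA|}N}.
\]
These bounds are summable in $j$. The $Z_j$ add up to the truncated cost minus $\hat V_0$, and
$\E_D\hat V_0\le V^*$ by independence of the stages' samples. This proves the upper bound.

For the lower bound, include a clock in the state. The first $m$ stages record a word $j\in\cA^m$.
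The noise lies in $\{0,1\}^{\cA^m}$, and each of the next $m$ stages is a success if $\xi_{t,j}=1$. If
there is no success, a unit cost is paid at every stage $t\ge2m$; all other costs are zero. Put
\[
p=\frac1{16m},\qquad\zeta=\frac1{2(1-\gamma)}\sqrt{\frac{\log|\cA|}N}\le\frac12 .
\]
The coordinates are independent with mean $p$, except for a uniformly chosen coordinate $\nu$ with
mean $(1+\zeta)p$. The word is chosen after seeing at most $N+m\le3N$ noise vectors, and
$3N\cdot2p\zeta^2\le\frac16m\log|\cA|$. By Lemma~\ref{lem:fano}, it differs from $\nu$ with probability
at least $1/4$. As in \eqref{eq:tele}, a wrong word raises the probability of no success by at least
$7\zeta/128$. Having no success costs $\gamma^{2m}/(1-\gamma)\ge4^{-4}/(1-\gamma)$, and the claim
follows.
\end{proof}

For finite controlled state spaces, $\tilde O((1-\gamma)^{-3}\epsilon^{-2})$ noise samples suffice
\cite{PRAP}. Theorem~\ref{thm:disc} shows that such a bound cannot be uniform over state spaces. The
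price of uniformity is exactly one more factor of $(1-\gamma)^{-1}$.

\section{Concluding Remarks}

With independent and observed noise, the basic finite-sample guarantees of static stochastic
programming hold for feedback policies, with the set of control sequences as the measure of
complexity. The results are statistical, and solving \eqref{eq:dp} may still be expensive when the
state space is large. Two questions are left open. For $L=1$ our upper and lower bounds differ by a
factor of order $\log(TR)$, and we have not tried to exploit contraction when $L<1$. In
Theorem~\ref{thm:disc} the sample is split among the stages, and we do not know whether the same rate
holds when one empirical distribution is reused at every stage.

\end{document}
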